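# A direct proof of the Harinck–Rubenthaler functional equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harinck and Rubenthaler proved an explicit functional equation for the zeta functions of the minimal spherical principal series on a class of $p$-adic symmetric spaces. We derive it from Gaussian elimination, Weil's formula for quadratic characters, and Tate's one-variable functional equation. The same argument proves rationality and gives explicit denominators.

## 1. Introduction

**Known results.** The main theorem of Harinck and Rubenthaler [HR, Theorem 8.3.9] generalises the principal series case of Godement–Jacquet [GJ]. It is the $p$-adic analogue of a theorem of Bopp and Rubenthaler [BR]. Their proof, the only one I know in this generality, has four parts.

1. Rationality of the underlying prehomogeneous zeta integrals comes from a several-variable form of the Igusa–Denef theorem [D].
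2. Existence of a functional equation comes from F. Sato's theorem [S]. Its hypothesis on the singular orbits is verified by a case analysis of root systems.
3. The coefficients are computed on special test functions, through a theory of mean functions going back to Muller [M].
4. The invariant linear forms are continued in the inducing parameter by the theorem of Blanc and Delorme [BD].

Li [Li, Ch. 6] proves an abstract functional equation for more general representations. He assumes that the group is split, imposes a condition on the boundary orbits, and does not compute the coefficients.

**What is new.** We prove the full theorem by one direct computation. It uses none of the three theorems in 1, 2 and 4, no information about singular orbits, and no lemma of [HR]. It also gives explicit denominators (Theorem 1(ii)). For generic parameters it determines the $L$-function, which [HR] describes up to an unknown polynomial (Corollary 5).

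The two sides of the equation have in general no common domain of convergence. We join them by a chain of intermediate integrals, taking the Fourier transform one column at a time. For a very dominant inducing parameter, each of these integrals is holomorphic in a vertical strip. The strips cover the plane, and consecutive strips overlap exactly in a critical strip of Tate's equation.

Applying Weil's formula to one column is an old idea [RS, M, BR, Jq, HR]. The new ingredient is the estimate (4.5). It makes this step valid for every test function, so that the step itself gives the analytic continuation.

## 2. Statement

### The spaces

Let $F$ be a finite extension of $\mathbb Q_p$ with residue field of order $q_F$. Let $\psi$ be a nontrivial additive character of $F$. We do not need the assumption $p\ne2$ of [HR].

Let $\tilde{\mathfrak g}=V^-\oplus\mathfrak g\oplus V^+$ be a regular graded reductive Lie algebra of rank $k+1\ge2$ with $\ell=1$, as in [HR, §5]. The theorem is stated in terms of the following standard data.

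There are commuting $\mathfrak{sl}_2$-triples $(Y_j,H_j,X_j)$, $0\le j\le k$, with $[Y_j,X_j]=H_j$. The element $H=\sum H_j$ acts by $-2,0,2$ on $V^-,\mathfrak g,V^+$. With $(\epsilon_j)$ dual to $(H_j)$, the weight decomposition is
$$V^+=\bigoplus_jFX_j\oplus\bigoplus_{i<j}V^+_{ij},\qquad V^-=\bigoplus_jFY_j\oplus\bigoplus_{i<j}V^-_{ij},\qquad \mathfrak g=\mathfrak g_0\oplus\bigoplus_{i\ne j}\mathfrak g_{ij}.$$
Here $V^\pm_{ij}$ and $\mathfrak g_{ij}$ have weights $\pm(\epsilon_i+\epsilon_j)$ and $\epsilon_i-\epsilon_j$, and all have dimension $d$. Put $m=1+kd/2$.

Let $b$ be the multiple of the Killing form with $b(X_j,Y_j)=1$. Put $I^+=\sum X_j$ and $I^-=\sum Y_j$. Let $\theta$ be the Weyl involution of the triple $(I^-,H,I^+)$; it equals $\frac12(\operatorname{ad}I^\mp)^2$ on $V^\pm$. The $X_j$ are scaled so that the forms $\frac12b(w,\theta w)$ on the $V^+_{ij}$ are all equivalent to one quadratic form $q$, which represents $1$. Put
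$$S=\{a\in F^\times: aq\cong q\},\qquad \Sigma=F^\times/S.$$
The group $\Sigma$ is finite and killed by $2$. We fix representatives for it, including $1$.

Give every sum $U\subset V^+$ of weight spaces the measure that is self-dual for $\psi(b(x,\theta x'))$, and give $\theta U$ the image measure. These measures are dual to each other and compatible with direct sums. For $U=V^+$ they are the measures of [HR]. Fourier transforms $\Phi\mapsto\hat\Phi$ use the kernel $\psi(b(\cdot,\cdot))$, and $\mathcal S$ denotes Schwartz–Bruhat functions.

Let $G$ be the group of $F$-points of the centraliser of $H$ in the adjoint group. Let $L\subset G$ be the centraliser of all the $H_j$. Put $N=\exp\operatorname{ad}\bigoplus_{i<j}\mathfrak g_{ij}$ and $P=LN$. For $l\in L$ write $lX_j=x_j(l)X_j$.

Let $\Delta_0,\nabla_0$ be the irreducible polynomials generating the relative invariants of $G$ on $V^+,V^-$, normalised to be $1$ at $I^\pm$. Their nonvanishing loci $\Omega^\pm$ are the unions of the open $G$-orbits. The $G$-equivariant bijection $\iota:\Omega^+\to\Omega^-$ is defined by requiring $(\iota X,H,X)$ to be an $\mathfrak{sl}_2$-triple. Thus $\iota(\sum t_jX_j)=\sum t_j^{-1}Y_j$.

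The open $P$-orbits in $V^+$ are the sets $P\cdot\sum a_jX_j$ with $a\in\mathcal A=\Sigma^k\times\{1\}$. This labelling is built into the statement in [HR]; the appendix verifies it.

### The zeta functions

Fix unitary characters $\delta_0,\dots,\delta_k$ of $F^\times$, and let $\mu\in\mathbb C^{k+1}$. Let $\pi$ be the normalised induction from $P$ to $G$ of
$$\delta_\mu(l)=\prod_j\delta_j(x_j(l))\,|x_j(l)|^{\mu_j}.$$
Realise $\pi$ on functions $v$ on a maximal compact subgroup $K$ with $G=PK$. Call $\mu$ *dominant* if $\operatorname{Re}(\mu_{j-1}-\mu_j)>d/2$ for all $j$.

For $a\in\mathcal A$, the Poisson kernel is
$$\mathbb P^a\Big(nl\sum a_jX_j\Big)=\delta_P(l)^{1/2}\delta_\mu(l)^{-1}\qquad(n\in N,\ l\in L),$$
extended by zero to $V^+$. Here $\delta_P$ is the modulus character. For dominant $\mu$ it defines the invariant linear form $\xi^a$ of [HR], with generalised coefficients
$$f^a_v(X)=\langle\pi^*(X)\xi^a,v\rangle=\int_K\mathbb P^a(gX)v(g)\,dg\qquad(X\in\Omega^+).$$
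Each $f_v^a$ is supported on a single open $G$-orbit. The zeta functions are
$$Z^+_a(\Phi,z,v)=\int\Phi(X)|\Delta_0(X)|^{z-m}f^a_v(X)\,dX,$$
$$Z^-_a(\Psi,z,v)=\int\Psi(Y)|\nabla_0(Y)|^{z-m}f^a_v(\iota^{-1}Y)\,dY.$$

For functions of $(z,\mu)$, *polynomial* means Laurent polynomial in $T=q_F^{-z}$ and the $q_F^{\mu_j}$. A *rational* function is a quotient of two polynomials.

Let $\mathcal R(\mu)$ be any common denominator of the $\xi^a$, that is, a nonzero polynomial such that every $\mathcal R(\mu)f^a_v(X)$ is polynomial. Put $\mathbf U=\{\mathcal R\ne0\}$. In [HR] the existence of $\mathcal R$ is taken from [BD]; here it will be proved.

### The two analytic tools

**Weil's formula** [W, no. 14]. Let $W^\pm$ be $n$-dimensional spaces, dual under $b$, with dual measures. Let $B:W^+\to W^-$ be a symmetric isomorphism of modulus $|B|$. Put $Q(w)=\frac12b(w,Bw)$ and $Q^*=Q\circ B^{-1}$. For $f\in\mathcal S(W^+)$ and $t\in F^\times$,
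$$\int\hat f(w')\psi(tQ^*(w'))\,dw'=\gamma_\psi(tQ)\,|B|^{1/2}|t|^{-n/2}\int f(w)\psi(-Q(w)/t)\,dw.\tag{W}$$
The Weil index $\gamma_\psi$ has modulus $1$, depends only on the equivalence class of the form, and is multiplicative in orthogonal sums.

**Tate's equation** [T]. Let $\chi$ be a character of $F^\times$ with $|\chi|=|\cdot|^\sigma$ and $0<\sigma<1$. For $h\in\mathcal S(F)$,
$$\int\hat h(s)\chi(s)^{-1}ds=\gamma(\chi)\int h(t)\chi(t)\frac{dt}{|t|},\qquad \gamma(\chi)=\varepsilon(\chi)\frac{L(\chi^{-1}|\cdot|)}{L(\chi)}.$$
Here $\varepsilon(\chi|\cdot|^z)$ is a nonzero monomial in $T$. The factor $L(\chi)$ is $(1-\chi(\varpi))^{-1}$ for unramified $\chi$, with $\varpi$ a uniformiser, and is $1$ otherwise. For any $\chi$, put
$$\tilde\gamma(\chi;x)=\frac1{|\Sigma|}\sum_{\eta\in\hat\Sigma}\eta(x)\gamma(\chi\eta),\qquad D(\chi)=\prod_{\eta\in\hat\Sigma}L(\chi\eta)^{-1}.$$
Expanding the indicator function $1_a$ of $aS$ in characters of $\Sigma$ gives, for $0<\sigma<1$,
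$$\int_{aS}\hat h(s)\chi(s)^{-1}ds=\sum_{c\in\Sigma}\tilde\gamma(\chi;ac)\int_{cS}h(t)\chi(t)\frac{dt}{|t|}.\tag{T}$$

### The theorem

Put $\chi_j=\delta_j^{-1}|\cdot|^{z-\mu_j}$ and $\rho_j=(k-2j)d/4$. For $a,c\in\Sigma^{k+1}$, put
$$M_{a,c}=\prod_{j=0}^k\Big(\tilde\gamma(\chi_j;a_jc_j)\prod_{i<j}\gamma_\psi(a_ic_j\,q)\Big),\qquad \nu(a)=\prod_j\delta_j(a_j)|a_j|^{\mu_j-\rho_j}.$$
Finally, put
$$D=\prod_jD(\chi_j),\qquad D'=\prod_{i<j}D\big(\chi_j\chi_i^{-1}|\cdot|^{1-d/2}\big).$$
The polynomial $D'$ does not depend on $z$.

**Theorem 1.** *Let $\Phi\in\mathcal S(V^+)$, let $v$ be a vector of $\pi$, and let $a\in\mathcal A$.*

*(i) The integrals $Z^\pm_a$ converge absolutely for dominant $\mu$ and large $\operatorname{Re}z$. They extend to rational functions of $(z,\mu)$, which restrict to rational functions of $z$ at every $\mu\in\mathbf U$. They satisfy*
$$Z^-_a\Big(\hat\Phi,\frac{m+1}2-z,v\Big)=\sum_{c\in\mathcal A}\mathcal B_{a,c}\,Z^+_c\Big(\Phi,z+\frac{m-1}2,v\Big),\qquad \mathcal B_{a,c}=\frac{\nu(a)}{\nu(c)}\sum_{x\in\Sigma}M_{a,xc}.$$
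*The coefficients $\mathcal B_{a,c}$ depend on $\delta$ only through the character $\delta_\mu$ of $L$.*

*(ii) One may take $\mathcal R=D'$. For any choice of $\mathcal R$, the function $\mathcal R\,D\,Z^+_a(\Phi,z+\frac{m-1}2,v)$ is a polynomial.*

Part (i) is [HR, Theorem 8.3.9], together with the rationality it presupposes. The case $z=(m+1)/2$ is their second version, Theorem 8.4.5. The notations correspond as follows.

- Our $\nu$ is their $c_{\delta,\mu}$.
- Tate's factor $\rho$ satisfies $\gamma(\delta^{-1}|\cdot|^s)=\delta(-1)\rho(\delta,1-s)$. Hence $\tilde\gamma(\chi_j;x)=\delta_j(-1)\tilde\rho(\delta_j,\mu_j-z+1;-x)$.
- Their $\gamma_j((a_0,\dots,a_{j-1}),c)$ is by definition the Weil index of the form $cQ_y$ of §3, with $y=\sum_{i<j}a_iY_i$. By (3.2), it equals $\prod_{i<j}\gamma_\psi(a_ic\,q)$.

## 3. Gaussian elimination

The model for this section is the space of symmetric matrices. There $V_j^+$ below is the upper-left $j\times j$ block, $W_j^+$ is the next column, and $\Pi(w)=ww^{\mathsf t}$.

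Let $V_j^\pm$ be the sum of the weight spaces of $V^\pm$ involving only indices $<j$. Let $R_j$ be the sum of the other weight spaces of $V^+$, and put $W_j^\pm=\bigoplus_{i<j}V^\pm_{ij}$. We write elements of the following spaces as triples:
$$V^+_{j+1}=V_j^+\oplus W_j^+\oplus FX_j,\qquad V^-_{j+1}=V_j^-\oplus W_j^-\oplus FY_j,\qquad R_j=W_j^+\oplus FX_j\oplus R_{j+1}.$$

Let $w\in W_j^+$ and $y\in V_j^-$. Put $A=\operatorname{ad}[Y_j,w]$, so that $e^A\in N$. The Jacobi identity gives $AX_j=w$. For weight reasons, $A$ kills $V_j^+$, $Y_j$, and $X_i$ for $i>j$. Define
$$\Pi(w)=\tfrac12Aw\in V_j^+,\qquad B_yw=-Ay\in W_j^-,\qquad Q_y(w)=b(\Pi(w),y)=\tfrac12b(w,B_yw).$$
The map $B_y$ is symmetric because $V^+$ is abelian. Expanding the exponentials and using the invariance of $b$, we get
$$e^A(u,0,t)=(u+t\Pi(w),\,tw,\,t),\qquad e^{-A}(y,0,s)=(y,\,B_yw,\,s+Q_y(w)).\tag{3.1}$$

Let $N_j\subset N$ be the subgroup generated by the $\mathfrak g_{il}$ with $i<l<j$. If $y$ is $N_j$-conjugate to $\sum_{i<j}s_iY_i$ with all $s_i\neq0$, then
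$$Q_y\cong s_0q\perp\dots\perp s_{j-1}q,\qquad |B_y|=|s_0\cdots s_{j-1}|^d.\tag{3.2}$$
Indeed, for $y=\sum s_iY_i$ and $w\in V_{ij}^+$ we have $B_yw=s_i[Y_i,[Y_j,w]]=s_i\theta w$. An element $n\in N_j$ fixes $Y_j$ and acts unipotently on $W_j^\pm$. So $B_{ny}=nB_yn^{-1}$, and (3.2) follows.

**Pivots on $V^-$.** By increasing induction on $j$, define rational functions $s_0,\dots,s_j$ on $V_{j+1}^-$ by
$$s_i(y,w',s)=s_i(y)\quad(i<j),\qquad s_j(y,w',s)=s-Q_y^*(w').\tag{3.3}$$
By (3.1) and (3.2), each step is possible as long as the earlier pivots are nonzero. Moreover $y\in V_j^-$ is then $N_j$-conjugate to $\sum_{i<j}s_i(y)Y_i$.

**Pivots on $V^+$.** By decreasing induction on $j$, define rational functions $t_j,\dots,t_k$ on $R_j$ and a rational map $\tau_j:R_j\to V_j^+$. Start with $\tau_{k+1}=0$. For $r\in R_{j+1}$, write $\tau_{j+1}(r)=(u^\circ,w^\circ,t^\circ)$. At the point $\tilde r=(w+w^\circ,t+t^\circ,r)\in R_j$, put
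$$t_i(\tilde r)=t_i(r)\quad(i>j),\qquad t_j(\tilde r)=t,\qquad \tau_j(\tilde r)=u^\circ+\Pi(w)/t.\tag{3.4}$$
By (3.1), if these pivots are nonzero, a point $(u,r)\in V_j^+\oplus R_j$ is $N$-conjugate to $u-\tau_j(r)+\sum_{i\ge j}t_i(r)X_i$. Thus $u-\tau_j(r)$ is the Schur complement.

Call a point *generic* if all its pivots are defined and nonzero. The other points lie in a proper algebraic subset, and we ignore them in integrals.

The constructions of §§3–5 apply equally to the index set $\{1,\dots,k\}$, that is, to the centraliser of $H_0$ with the same $b,d,q,S$. They also apply when only one index is left. Let $X'$ denote the component of $X\in V^+$ in the weight spaces not involving the index $0$.

**Lemma 2.** *The products $t_j\cdots t_k$ and $s_0\cdots s_j$ are polynomial functions. We have $\Delta_0=t_0\cdots t_k$ and $\nabla_0=s_0\cdots s_k$. The pivots of $X'$ are $t_1(X),\dots,t_k(X)$.*

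*Proof.* Let $U\subset V^-$ be the sum of the weight spaces involving only indices $\ge j$. It is stable under the unipotent group $N$. So the discriminant of the quadratic form $Y\mapsto b([X,Y],[X,Y])$ on $U$ is an $N$-invariant polynomial in $X$.

At $X=\sum t_iX_i$, the weight spaces are orthogonal for this form. On the space of weight $-\epsilon_i-\epsilon_l$, the form is $-2t_it_l\,b(Y,\theta Y)$. The discriminant is therefore a nonzero constant times $(t_j\cdots t_k)^{2+(k-j)d}$. By invariance this holds for all generic $X$. A rational function with a polynomial power is itself a polynomial, so $t_j\cdots t_k$ is one.

For $j\ge1$, weights show that the discriminant is the same for $X$ and $X'$. Two rational functions that have the same power and agree on the diagonal are equal. This proves the last assertion.

For $j=0$, the discriminant is a relative invariant of $G$. Hence $t_0\cdots t_k$ is a power of $\Delta_0$, and restriction to the diagonal shows that the exponent is $1$.

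The proof for $V^-$ is the same, using the $N$-stable subspace $V_{j+1}^+$. ∎

Consequently:

**(B)** The function $\prod_{i\ge j}|t_i|^{\alpha_i}$ is bounded on bounded sets if $0\le\alpha_j\le\dots\le\alpha_k$. So is $\prod_{i<j}|s_i|^{\beta_i}$ if $\beta_0\ge\dots\ge\beta_{j-1}\ge0$.

## 4. The chain of strips

Put $\sigma_j=\operatorname{Re}(z-\mu_j)$. In this section $\mu$ is fixed and *very dominant*, meaning that $\sigma_j-\sigma_{j-1}>2m$ for all $j$. Any condition involving $\sigma_{-1}$ or $\sigma_{k+1}$ is to be omitted.

Let $\Phi\in\mathcal S(V^+)$, $a\in\Sigma^{k+1}$ and $0\le j\le k+1$. For generic $y\in V_j^-$ and $r\in R_j$, put
$$\Phi_j(y,r)=\int_{V_j^+}\Phi(u+\tau_j(r),r)\,\psi(b(u,y))\,du,$$
$$\kappa_j^-(y)=\prod_{i<j}1_{a_i}(s_i)\,\chi_i(s_i)^{-1}|s_i|^{-(j-1-i)d/2},\qquad \kappa_j^+(r)=\prod_{i\ge j}1_{a_i}(t_i)\,\chi_i(t_i)\,|t_i|^{-1-id/2}.$$
The intermediate integrals are
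$$\zeta_j(a)=\int_{R_j}\int_{V_j^-}\Phi_j(y,r)\,\kappa_j^-(y)\,\kappa_j^+(r)\,dy\,dr.$$
We regard $\zeta_j$ as a vector indexed by $a$. The two ends of the chain are $\zeta_0=\int\Phi\,\kappa_0^+$ and $\zeta_{k+1}=\int\hat\Phi\,\kappa_{k+1}^-$.

The translation by $\tau_j(r)$ changes a partial Fourier transform of $\Phi$ only by a phase. So $\Phi_j$ is bounded and has bounded support. By (B), $\zeta_j$ converges absolutely on the nonempty strip
$$\mathcal U_j=\{z:\ \sigma_{j-1}<-m,\ \sigma_j>m\}.$$

Put $\gamma_j(a)=\prod_{i<j}\gamma_\psi(a_ia_jq)$, and let $a[c]$ denote $a$ with $a_j$ replaced by $c$. For $0\le j\le k$, define a matrix $M_j$ by
$$(M_j\zeta)(a)=\sum_{c\in\Sigma}\tilde\gamma(\chi_j;a_jc)\,\gamma_j(a[c])\,\zeta(a[c]).$$
Since $M_j$ changes only the $j$-th coordinate, $M_k\cdots M_0$ is the matrix $M$ of §2.

**Proposition 3.** *Each $\zeta_j$ extends holomorphically to the strip*
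$$\mathcal E_j=\{z:\ \sigma_{j-1}<1,\ \sigma_j>0\}.$$
*On $\mathcal E_j\cap\mathcal E_{j+1}=\{0<\sigma_j<1\}$ we have $\zeta_{j+1}=M_j\zeta_j$.*

*Proof.* **Step 1: a function of one variable.** Fix $j\le k$ and generic $y\in V_j^-$, $r\in R_{j+1}$. Write $\tau_{j+1}(r)=(u^\circ,w^\circ,t^\circ)$. Define $\varphi\in\mathcal S(W_j^+\times F)$ by
$$\varphi(w,t)=\int_{V_j^+}\Phi(u+u^\circ,w+w^\circ,t+t^\circ,r)\,\psi(b(u,y))\,du.$$
By (3.4) and the definitions,
$$\Phi_j(y,\tilde r)=\varphi(w,t)\,\psi(-Q_y(w)/t),\qquad \Phi_{j+1}((y,w',s),r)=\hat\varphi(w',s).\tag{4.1}$$

Let $\varphi^\flat(w',t)$ be the Fourier transform of $\varphi$ in $w$ alone, and put
$$h(t)=\int_{W_j^-}\varphi^\flat(w',t)\,\psi(tQ_y^*(w'))\,dw'.\tag{4.2}$$
The integrand is a Schwartz–Bruhat function of $(w',t)$, so $h\in\mathcal S(F)$. Formula (W) gives, for $t\ne0$,
$$h(t)=\gamma_\psi(tQ_y)\,|B_y|^{1/2}|t|^{-jd/2}\int\varphi(w,t)\,\psi(-Q_y(w)/t)\,dw.\tag{4.3}$$
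Fubini's theorem gives
$$\hat h(s)=\int\hat\varphi(w',s+Q_y^*(w'))\,dw'.\tag{4.4}$$

**Step 2: uniform estimates.** The functions $|\varphi^\flat|$ and $|\hat\varphi|$ are slices of the absolute values of two fixed partial Fourier transforms of $\Phi$, the first one translated in $t$. By (4.2) and (4.4), $h$ and $\hat h$ are therefore bounded independently of $(y,r)$. They also vanish unless $(y,r)$ lies in a fixed bounded set.

If $t\ne0$ and $h(t)\ne0$, then (4.3) gives a point $\tilde r$ of a fixed bounded set with pivots $t,t_{j+1}(r),\dots,t_k(r)$. By Lemma 2, $|t\,t_{j+1}\cdots t_k|\le C$, where $C$ depends only on $\Phi$. In the same way, (4.4) and (3.3) show that $\hat h(s)\ne0$ implies $|s_0\cdots s_{j-1}s|\le C$. Hence
$$\begin{aligned}\int|h(t)|\,|t|^{\sigma_j-1}dt&\ll|t_{j+1}\cdots t_k|^{-\sigma_j}&&\text{if }\sigma_j>0,\\ \int|\hat h(s)|\,|s|^{-\sigma_j}ds&\ll|s_0\cdots s_{j-1}|^{\sigma_j-1}&&\text{if }\sigma_j<1,\end{aligned}\tag{4.5}$$
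uniformly in $(y,r)$ and locally uniformly in $z$.

**Step 3: integration over $(y,r)$.** Put $\omega(y,r)=\kappa_j^-(y)\,|B_y|^{-1/2}\,\kappa^+_{j+1}(r)$. It does not depend on $a_j$, and by (3.2),
$$|\omega|\le\prod_{i<j}|s_i|^{-\sigma_i-(j-i)d/2}\prod_{i>j}|t_i|^{\sigma_i-1-id/2}.$$
Define
$$J_j^+(a)=\iint\omega\int_{a_jS}h(t)\chi_j(t)\frac{dt}{|t|}\,dy\,dr,\qquad J_j^-(a)=\iint\omega\int_{a_jS}\hat h(s)\chi_j(s)^{-1}ds\,dy\,dr.$$

Multiply the bound for $|\omega|$ by the bounds (4.5). The exponents are monotone as required in (B), so it remains to check the signs of the exponents of $|s_{j-1}|$ and $|t_{j+1}|$.

- For $J_j^+$ they are $-\sigma_{j-1}-\frac d2$ and $\sigma_{j+1}-\sigma_j-1-\frac{(j+1)d}2$. So $J_j^+$ converges absolutely and is holomorphic on $\{\sigma_{j-1}<-m,\ \sigma_j>0\}$.
- For $J_j^-$ they are $\sigma_j-\sigma_{j-1}-1-\frac d2$ and $\sigma_{j+1}-1-\frac{(j+1)d}2$. So the same holds for $J_j^-$ on $\{\sigma_j<1,\ \sigma_{j+1}>m\}$.

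On the support of the first integrand, $\gamma_\psi(tQ_y)=\gamma_j(a)$ by (3.2). Insert (4.3) and (4.4), and use (4.1). Fubini's theorem and translations of the variables give
$$J_j^+(a)=\gamma_j(a)\,\zeta_j(a)\ \text{ on }\mathcal U_j,\qquad J_j^-(a)=\zeta_{j+1}(a)\ \text{ on }\mathcal U_{j+1}.$$

For $1\le j\le k$, the domains of $J_{j-1}^-$ and $J_j^+$ have intersection $\mathcal U_j$ and union $\mathcal E_j$. The domains of $J_0^+$ and $J_k^-$ are $\mathcal E_0$ and $\mathcal E_{k+1}$. This gives the extensions.

Finally, both $J_j^+$ and $J_j^-$ converge on $\{0<\sigma_j<1\}$. Applying (T) to the inner integrals gives $\zeta_{j+1}=M_j\zeta_j$. ∎

## 5. Rationality

For any dominant $\mu$, (B) shows that $\zeta_0$ converges when $\sigma_0>1$ and that $\zeta_{k+1}$ converges when $\sigma_k<0$. Both are holomorphic in $(z,\mu)$ on these convex domains.

**Proposition 4.** *The entries of $D'D\,\zeta_0$ are polynomials, and $\zeta_{k+1}=M\zeta_0$ as rational functions. If $\Phi$ is supported in a shell $\{|\Delta_0|=q_F^{-n}\}$, then the entries of $D'\zeta_0$ are already polynomials.*

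*Proof.* By the identity theorem, it suffices to work with very dominant $\mu$. We use induction on the number of indices.

*The assertion on shells.* By Lemma 2,
$$\kappa_0^+(X)=1_{a_0\cdots a_k}(\Delta_0(X))\,\chi_0(\Delta_0(X))\,|\Delta_0(X)|^{-1}\,\kappa'(X').$$
Here $\kappa'$ is the kernel $\kappa^+_0$ for the indices $1,\dots,k$ and the characters $\chi_j\chi_0^{-1}|\cdot|^{1-d/2}$. If $k=0$, read $\kappa'=1$.

On a shell, the factor in front of $\kappa'$ is a monomial in $(z,\mu)$ times a fixed locally constant function. Multiply that function by $\Phi$ and integrate along the fibres of $X\mapsto X'$. The result is a Schwartz–Bruhat function of $X'$. The product $D'D$ for the smaller system is exactly our $D'$. So the induction hypothesis proves the assertion.

*General $\Phi$.* The matrix $M_j$ is the product of a convolution operator on $\Sigma$ and an invertible constant diagonal matrix. The convolution operator has the characters $\eta$ as eigenvectors, with eigenvalues $\gamma(\chi_j\eta)$. Hence $D(\chi_j)M_j^{-1}$ has polynomial entries.

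The strips $\mathcal E_0,\dots,\mathcal E_{k+1}$ cover $\mathbb C$, and only consecutive strips meet. By Proposition 3, the holomorphic functions
$$D\,M_0^{-1}\cdots M_{j-1}^{-1}\,\zeta_j\quad\text{on }\mathcal E_j$$
glue to an entire function of $z$. It is periodic, so it is a holomorphic function $\Theta$ of $T\in\mathbb C^\times$. It equals $D\zeta_0$ near $T=0$ and $DM^{-1}\zeta_{k+1}$ near $T=\infty$.

Now decompose the integrals $\zeta_0$ and $\zeta_{k+1}$ into shells for $|\Delta_0|$ and $|\nabla_0|$. This expands $\zeta_0$ in powers $T^n$ with $n\ge-n_0$, and $\zeta_{k+1}$ in powers $T^n$ with $n\le n_0$. The integer $n_0$ depends only on the supports of $\Phi$ and $\hat\Phi$. So $\Theta$ is a Laurent polynomial in $T$, with exponents in a range independent of $\mu$.

Each coefficient of $\Theta=D\zeta_0$ is a finite combination of shell integrals with polynomial coefficients. Thus $D'\Theta$ is polynomial in $(z,\mu)$. Finally, $\zeta_0=\Theta/D$ and $\zeta_{k+1}=M\Theta/D$. ∎

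## 6. Proof of Theorem 1

By Lemma A in the appendix, for $n\in N$ and $t_j\in F^\times$,
$$\mathbb P^a\Big(n\sum t_jX_j\Big)=\nu(a)\sum_{x\in\Sigma}\prod_j1_{xa_j}(t_j)\,\delta_j(t_j)^{-1}|t_j|^{\rho_j-\mu_j}.$$
Also $\iota^{-1}(n\sum s_jY_j)=n\sum s_j^{-1}X_j$.

Put $\Phi_v(X)=\int_K\Phi(g^{-1}X)v(g)\,dg$. This is a Schwartz–Bruhat function independent of $(z,\mu)$. The compact group $K$ preserves $b$, the measures, $|\Delta_0|$ and $|\nabla_0|$. In particular, this averaging commutes with the Fourier transform. Note that
$$\rho_j-\tfrac{m+1}2=-1-\tfrac{jd}2,\qquad -\rho_j-\tfrac{m-1}2=-\tfrac{(k-j)d}2.$$
Form the integrals $\zeta_j$ with $\Phi_v$. On the two convex domains of §5, Fubini's theorem gives
$$Z_a^+\big(\Phi,z+\tfrac{m-1}2,v\big)=\nu(a)\sum_{x\in\Sigma}\zeta_0(xa),\qquad Z_a^-\big(\hat\Phi,\tfrac{m+1}2-z,v\big)=\nu(a)\sum_{x\in\Sigma}\zeta_{k+1}(xa).$$
With Proposition 4, this proves convergence and rationality.

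**The functional equation.** Every element of $\Sigma^{k+1}$ is uniquely of the form $x'c$ with $x'\in\Sigma$ and $c\in\mathcal A$. Moreover $M_{xa,x'c}=M_{a,xx'c}$. So Proposition 4 gives
$$\sum_x\zeta_{k+1}(xa)=\sum_{c\in\mathcal A}\Big(\sum_xM_{a,xc}\Big)\sum_{x'}\zeta_0(x'c),$$
which is the stated equation.

**Dependence on $\delta$.** Suppose that $(\delta_j\eta_j)$ and $(\delta_j)$ give the same character of $L$. By Lemma A, $\eta_j\in\hat\Sigma$ and $\prod\eta_j=1$. Since $\tilde\gamma(\chi\eta;x)=\eta(x)\tilde\gamma(\chi;x)$, both $M_{a,xc}$ and $\nu(a)/\nu(c)$ change by the sign $\prod\eta_j(a_jc_j)$. So $\mathcal B_{a,c}$ is unchanged.

**Denominators.** The function $f_v^a$ is invariant under an open subgroup of $K$ fixing $v$. It is therefore locally constant on $\Omega^+$, uniformly in $\mu$.

First take for $\Phi$ the indicator function of a small neighbourhood of $X\in\Omega^+$. Then $Z_a^+$ is a nonzero monomial times $f_v^a(X)$, and $\Phi_v$ is supported in one shell. By Proposition 4, $D'f_v^a(X)$ is polynomial. So one may take $\mathcal R=D'$.

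For general $\Phi$, each shell meets the support of $\Phi$ in a compact subset of $\Omega^+$. So each coefficient of $Z_a^+$, as a series in $T$, is a finite linear combination of values $f_v^a(X)$ with constant coefficients. Since $D\,Z_a^+(\Phi,z+\frac{m-1}2,v)$ involves only finitely many powers of $T$, its product with $\mathcal R$ is polynomial. This proves (ii).

For fixed $\mu$, neither $D$ nor the denominators of the $\gamma(\chi_j\eta)$ vanish identically in $z$. So both sides of the functional equation restrict to every $\mu\in\mathbf U$. ∎

### The $L$-function

Suppose that $S=F^\times$, so that there is a single form $\xi$. Let $\mu\in\mathbf U$ with $\xi\ne0$. In [HR, §8.5], $L^+(\pi,z)$ is defined as the Euler factor generating the $\mathbb C[T^{\pm1}]$-module spanned by the $Z^+(\Phi,z+\frac{m-1}2,v)$.

**Corollary 5.** *The quotient $L^+(\pi,z)/\prod_jL(\chi_j)$ is a polynomial in $T$. It equals $1$ if $\chi_j\chi_i^{-1}\ne|\cdot|$ for all $i,j$.*

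*Proof.* By Theorem 1(ii), the quotient is a polynomial with constant term $1$. Suppose that it vanishes at $z_0$. Then all the functions $Z^+(\Phi,z+\frac{m-1}2,v)/\prod L(\chi_j)$ vanish at $z_0$. By the functional equation, so do all the functions $Z^-(\hat\Phi,\frac{m+1}2-z,v)/\prod L(\chi_j^{-1}|\cdot|)$.

As above, one choice of $(\Phi,v)$ makes $Z^+$ a nonzero monomial, and another does the same for $Z^-$. So at $z_0$ some $\chi_i$ is trivial and some $\chi_j$ equals $|\cdot|$. ∎

## Appendix. The labelling of the open orbits

The following algebraic lemma was used only in §6. Together with §3, it shows that $\mathcal A$ labels the open $P$-orbits.

**Lemma A.** *We have $\delta_P(l)^{1/2}=\prod|x_j(l)|^{\rho_j}$. The image of $L$ under $(x_0,\dots,x_k)$ is $F^\times\cdot S^{k+1}$, with $F^\times$ embedded diagonally.*

*Proof.* We have $lY_j=x_j^{-1}Y_j$. So $l$ multiplies the form $q(w)=\frac12b(w,[Y_i,[Y_j,w]])$ on $V_{ij}^+$ by $x_ix_j$. Hence $x_ix_j\in S$, which gives one inclusion. It also follows that $l$ has modulus $|x_ix_j|^{d/2}$ on $V_{ij}^+$, and so modulus $|x_i/x_j|^{d/2}$ on $\mathfrak g_{ij}=[Y_j,V_{ij}^+]$. This gives $\delta_P$.

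For the other inclusion we use the classical Koecher–Tits correspondence ([K]; [Jb, Ch. VIII]). The product $\frac12[[I^-,x],y]$ makes $V^+$ a Jordan algebra with orthogonal idempotents $X_j$. For $w\in V_{ij}^+$ we have $w^2=q(w)(X_i+X_j)$. The structure group acts by graded automorphisms on the ideal generated by $V^\pm$. So every $F$-point of its identity component $\mathrm{Str}^0$ comes from $G$.

Such an element lies in $L$ if it preserves each line $FX_j$. Indeed, equivariance of $\iota$ then gives $Y_j\mapsto x_j^{-1}Y_j$, so $H_j$ is fixed.

The group $\mathrm{Str}^0$ contains the scalars and the quadratic operators $U_x$ for invertible $x$. Diagonal elements $x$ give all tuples of squares. It remains to realise a given $a\in S$ at one index, with $1$ at the others. By symmetry, take the index $k$. Since $q$ represents $1$, it represents $a$.

- **$k=1$.** The structure group is the similitude group of $\Delta_0=ut-q(w)$. If $d$ is odd, comparing discriminants shows that $a$ is a square. If $d$ is even, choose a similitude $g$ of $q$ with multiplier $a$. After composing with a reflection if necessary, $\det g=a^{d/2}$. Then $(u,w,t)\mapsto(u,gw,at)$ is a proper similitude, so it lies in $\mathrm{Str}^0$.

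- **$k=2$.** For $w\in V_{01}^+$ with $q(w)=c\neq0$, the operator $U_{w+X_2}$ sends $X_0,X_1,X_2$ to $cX_1,cX_0,X_2$. Composing the cases $c=a$ and $c=1$ gives $(a,a,1)$. Modulo scalars and squares, this is $(1,1,a)$.

- **$k\ge3$.** Since $q$ represents $1$, Jacobson's strong coordinatisation theorem [Jb, Ch. III] applies. It identifies $V^+$ with the Hermitian matrices over an associative algebra $C$ with involution, so that $X_j=E_{jj}$ and $q(c)=c\bar c$. The maps $X\mapsto gX\bar g^{\mathsf t}$, for $g\in GL_{k+1}(C)$, lie in $\mathrm{Str}^0$. Take $g=\operatorname{diag}(1,\dots,1,c)$ with $c\bar c=a$. ∎
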